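\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Factorizing a knot in infinitely many ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct a knotted $S^n$ in $S^{n+2}$ that is a connected sum of two irreducible knots in infinitely many different ways.
\end{abstract}

\maketitle

\section{Introduction}

Schubert proved \cite{Sch} that a knot in $S^3$ is a connected sum of irreducible knots in exactly one way, up to the order of the summands. For $n$-knots with $n\geq 3$ a factorization still exists, by a theorem of Dunwoody and Fenn \cite{DF}, but it need not be unique \cite{Ke,Ba,BHK}. The counterexamples were found among simple knots, whose exteriors have the homotopy groups of a circle below the middle dimension. There the failure is limited: Bayer-Fluckiger, Kearton and Wilson \cite{BKW} showed that an odd-dimensional simple knot has only finitely many factorizations. This leaves the question of whether Schubert's theorem holds up to finite ambiguity for all knots, to which we know of no earlier answer.

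We show that the answer is no, in every dimension $n\geq 3$. There is an infinite sequence $J_1,J_2,\ldots$ of pairwise inequivalent irreducible $n$-knots such that the knot $J_i\cs J_j$ does not depend on $i$ or $j$. For $n\geq 4$ the knots are fibred. Section \ref{mainsec} constructs them and proves these claims, which are collected in Corollary \ref{main}.

An {\it $n$-knot} in this paper is an oriented smooth submanifold diffeomorphic to $S^n$, in an oriented manifold diffeomorphic to $S^{n+2}$. Two knots are {\it equivalent} if they are related by a diffeomorphism of pairs preserving both orientations. A knot is {\it irreducible} if it is non-trivial and is not the sum of two non-trivial knots. The {\it exterior} $X$ is the complement of an open tubular neighbourhood, and the {\it group} of the knot is $\pi_1X$. We put the base point on $\partial X$, write $t$ for the class of the oriented meridian, and set $\Lambda=\Zed[t,t^{-1}]\subset\Zed\pi_1X$. A knot is {\it fibred} if the projection $\partial X=S^n\times S^1\to S^1$ extends to a fibre bundle $X\to S^1$.

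\section{Factorizing the knots}\label{mainsec}

The construction has two ingredients. The first is Levine's method of prescribing the homology of a knot by surgery on a link in its exterior \cite{L1}, used here over a non-commutative group ring as in Wall's realization theorem \cite[Theorem 5.8]{W2}. The second is the patching of modules \cite{Mi} along units that are commutators. O'Shea \cite{OS}, following Swan and Johnson, used this to find infinitely many stably free modules over group rings of virtually free groups. A free module cannot be added to the homology of a knot exterior, so we patch modules that are annihilated by a polynomial in $t$. The free group we need is found in the centralizer of the meridian of a composite knot.

Throughout, $n\geq 3$. A tilde denotes a universal cover, or a preimage or lift in one. Modules are left modules and matrices act on row vectors, so an $r\times r$ matrix $A$ over a ring $R$ has $\coker A=R^r/R^rA$. A bar denotes the involution of a group ring that inverts group elements, and $A^*$ is the conjugate transpose of $A$. An {\it elementary operation} adds a left multiple of one row to another row, or a right multiple of one column to another column.

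\begin{defn}\label{system}
Let $X$ be a compact connected oriented $(n+2)$-manifold with fundamental group $\pi$. A {\it disc system} in the interior of $X$ consists of disjoint oriented $3$-discs $D_1,\ldots,D_r$ and disjoint oriented $n$-discs $E_1,\ldots,E_r$, each with a chosen lift to $\wt X$. The $D_i$ may meet the $E_j$, but the spheres $a_i=\partial D_i$ and $b_j=\partial E_j$ must all be disjoint, and each $b_j$ must be transverse to each $D_i$. The {\it matrix} of the system is the matrix of intersection numbers
$$A_{ij}=\sum_{\gamma\in\pi}(\wt D_i\cdot\gamma\wt b_j)\,\gamma\ \in\ \Zed\pi .$$
The discs determine framings of their boundaries. We write $X(A)$ for the result of surgery on all the $a_i$ and $b_j$ with these framings.
\end{defn}

The spheres are simply connected and have codimension at least $3$, so $X(A)$ has the same fundamental group and the same boundary as $X$.

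\begin{lem}\label{moves}
Every square matrix $A$ over $\Zed\pi$ is the matrix of a disc system. Up to orientation-preserving diffeomorphism fixed near the boundary, $X(A)$ depends only on $A$, and it is unchanged by elementary operations on $A$.
\end{lem}

\begin{proof}
To realize $A$, take small disjoint discs $E_j$ and $D_i$. For each term $\pm\gamma$ of $A_{ij}$, form the boundary sum of $D_i$ with a new small $3$-disc normal to $b_j$, with the appropriate orientation and along an arc in the appropriate homotopy class.

Now take two systems with the same matrix, and suppose first that $n\geq4$. After an isotopy they have the same discs $E_j$, with the same lifts. Let $b=\bigcup b_j$, and let $m_j\in\pi_2(X\setminus b)$ be the meridian $2$-sphere of $b_j$. Puncturing $D_i$ where it meets $b$ shows that $a_i$ represents $\sum_jA_{ij}m_j$. So the two links $\bigcup a_i$ are homotopic in $X\setminus b$. They are therefore isotopic there, by general position, since $n+2\geq 6$. Their framings agree because $\pi_2SO(n)=0$.

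Suppose that $n=3$. Place the two systems in the two ends of $X\times[0,1]$, and push the interiors of the discs a little way inwards, pushing the $E_j$ further than the $D_i$. The only intersections left between discs correspond to the points of $D_i\cap b_j$. Tube each disc to its counterpart at the other end, along a generic arc that joins their chosen lifts. This gives $2r$ embedded copies of $S^2\times[0,1]$. Those made from the $D_i$ are disjoint, as are those made from the $E_j$. The intersection number in $\Zed\pi$ of the $i$-th of the first kind with the $j$-th of the second is $\pm(A_{ij}-A_{ij})=0$. These are simply connected $3$-manifolds in a $6$-manifold, so the Whitney trick makes them all disjoint. Thus the two links are concordant. Concordance implies ambient isotopy in codimension at least $3$ \cite{Hu}, and the framings agree because $\pi_2SO(3)=0$.

Lastly, slide $a_i$ over $a_l$, where $l\neq i$, along an arc whose interior misses all the discs. Such arcs exist in every homotopy class, since the discs have codimension at least $2$. The new framed sphere bounds the boundary sum of $D_i$ with a parallel copy of $D_l$. So we again have a disc system, and $\pm\gamma$ times row $l$ has been added to row $i$, for any sign and any $\gamma\in\pi$ we choose. Sliding $b_j$ over $b_l$ has the corresponding effect on columns. Handle slides do not change the result of the surgery, and these moves generate the elementary operations.
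\end{proof}

Let $X$ be the exterior of an $n$-knot $K$, and let $A$ be a matrix whose image under the augmentation $\Zed\pi\to\Zed$ lies in $SL_r(\Zed)$. Gluing the tubular neighbourhood of $K$ back onto $X(A)$ gives a manifold obtained from $S^{n+2}$ by surgery on a disc system with matrix in $SL_r(\Zed)$. By Lemma \ref{moves}, applied to $S^{n+2}$, this manifold is also obtained from the identity matrix, that is, by $r$ cancelling pairs of surgeries. So it is diffeomorphic to $S^{n+2}$, and we have a new $n$-knot $K(A)$ with exterior $X(A)$. Since connected sums can be formed away from the discs,
\begin{equation}\label{sum}
K(A)\cs K'(A')=(K\cs K')(A\oplus A').
\end{equation}

\begin{defn}\label{knots}
Let $\kappa\subset B^3$ be the knotted arc whose closure is the sum of two figure-eight knots, and let $K_0$ be its superspin \cite{Ca}, the $n$-knot
$$\partial(\kappa\times D^n)\subset\partial(B^3\times D^n).$$
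Let $Y$ be the exterior of $\kappa$, and let $F$ be the annulus $Y\cap\partial B^3$. The exterior $X_0$ of $K_0$ satisfies $(Y\times D^n,X_0)=(Y,F)\times(D^n,S^{n-1})$, and this pair is $n$-connected. From now on $\pi$ denotes the group
$$\pi=\pi_1X_0=\pi_1Y=G_x*_{\langle t\rangle}G_y,$$
where $G_x$ and $G_y$ are figure-eight knot groups with meridian $t$ and longitudes $x$ and $y$. Put
$$f=t^3-t-1,\qquad g=t^3-4t^2+3t-1,\qquad u_k=1+2\sum_{j=1}^k(x^j-yx^jy^{-1})$$
for $k\geq0$. For a square matrix $U$ write
$$A_U=\begin{bmatrix}fI&U\\0&gI\end{bmatrix}.$$
Since $f(1)=g(1)=-1$, the augmentation of $A_U$ has determinant $1$. We define $J_k=K_0(A_{u_k})$, and denote its exterior by $M_k$. We also define $L=O(A_{u_0})$, where $O$ is the trivial knot and $u_0=1$. The group of $L$ is $\Zed$.
\end{defn}

The polynomials $f$ and $g$ belong to the family used by Cappell and Shaneson \cite{CS}. Up to units of $\Lambda$, their conjugates $\bar f$ and $\bar g$ are $t^3+t^2-1$ and $t^3-3t^2+4t-1$. These four cubics are distinct and have no rational root, so they are pairwise non-associate primes of $\Lambda$. The identities
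$$f-g=4t(t-1),\qquad 4=(t+1)(f-g)-4f$$
show that $\Lambda/(f,g)=(\Zed/4)[t]/(f)$. In this ring $4=0$ and $2\neq0$.

\begin{prop}\label{sums}
For all $i,j\geq0$, the knot $J_i\cs J_j$ is equivalent to $J_0\cs J_0$, and $J_i\cs L$ is equivalent to $J_0\cs L$.
\end{prop}

\begin{proof}
Let $K$ be any $n$-knot, let $Z$ be the centralizer of $t$ in its group, and let $U$ be a $2\times2$ matrix over $\Zed Z$. Suppose that $U$ is congruent modulo $4$ to a product $V$ of elementary matrices over $\Zed Z$. Elementary operations on $A_U$ can add any multiple of $f$ or $g$ to an entry of $U$. As $4\in(f,g)$, they turn $A_U$ into $A_V$. Since $V$ commutes with $f$,
$$A_V=\begin{bmatrix}V&0\\0&I\end{bmatrix}A_I\begin{bmatrix}V^{-1}&0\\0&I\end{bmatrix}.$$
So $K(A_U)$ is equivalent to $K(A_I)$, by Lemma \ref{moves}.

By (\ref{sum}), after renumbering the discs, $J_i\cs J_j=(K_0\cs K_0)(A_U)$ with $U=\diag(u_i,u_j')$. Here $u'_j$ is the copy of $u_j$ belonging to the second summand. Likewise $J_i\cs L=K_0(A_U)$ with $U=\diag(u_i,1)$. Longitudes commute with $t$, so it is enough to write $\diag(u_k,1)$, and by symmetry $\diag(1,u_k)$, as a product of elementary matrices over $(\Zed/4)\langle x,y\rangle$, the group ring of the subgroup generated by $x$ and $y$.

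Let $s=x+x^2+\cdots+x^k$. Modulo $4$, the element $w=1+2s$ is a unit with inverse $1-2s$, and
$$wyw^{-1}y^{-1}=(1+2s)(1-2ysy^{-1})=u_k .$$
Hence
$$\diag(u_k,1)=\diag(w,w^{-1})\,\diag(y,y^{-1})\,\diag\big((yw)^{-1},yw\big).$$
Each factor on the right is a product of elementary matrices, by Whitehead's lemma.
\end{proof}

To tell the knots $J_k$ apart we use the action of the centralizer of $t$ on $\pi_2$. Let $P_x=\langle t,x\rangle$ and $P_y=\langle t,y\rangle$ be the peripheral subgroups of $G_x$ and $G_y$. They generate the subgroup
$$C=P_x*_{\langle t\rangle}P_y=\langle t\rangle\times H,$$
where $H$ is free on $x$ and $y$. Note that $H$ is the intersection of $C$ with the commutator subgroup $\pi'$.

\begin{lem}\label{central}
If $\gamma\in\pi$ and $\gamma^{-1}t^a\gamma\in C$ for some $a\neq0$, then $\gamma\in C$. In particular $C$ is the centralizer of $t$.
\end{lem}

\begin{proof}
Consider the Bass--Serre tree of $\pi=G_x*_{P_x}C*_{P_y}G_y$. The figure-eight knot is hyperbolic, so $P_x$ is malnormal in $G_x$ and $P_y$ is malnormal in $G_y$. Thus no non-trivial element fixes two edges at a vertex of type $G_x$ or $G_y$. The path between two distinct vertices of type $C$ passes through such a vertex, so a non-trivial element fixes at most one vertex of type $C$. But $t^a$ fixes both $C$ and $\gamma C$.
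\end{proof}

For a knot $K$ with exterior $X$, let $T(K)$ be the set of elements of $\pi_2X=H_2(\wt X)$ that are annihilated by some non-zero element of $\Lambda$. This is a module over the centralizer of $t$. Let $Q_k$ and $Q_k^*$ be the cokernels of $A_{u_k}$ and $A_{u_k}^*$, regarded as matrices over $\Zed C$. Each has a presentation
\begin{equation}\label{pres}
\langle\, e_1,e_2 \mid pe_1+ue_2=0,\ qe_2=0\,\rangle,
\end{equation}
with $(p,q,u)=(f,g,u_k)$ for $Q_k$ and $(p,q,u)=(\bar g,\bar f,\bar u_k)$ for $Q^*_k$. The elements $p$ and $q$ are central in $\Zed C$ and are not zero-divisors. So $e_2$ generates a submodule isomorphic to $(\Lambda/q)[H]$, with quotient $(\Lambda/p)[H]$, and this submodule is the kernel of multiplication by $q$. In particular $Q_k$ and $Q_k^*$ are free abelian groups. The polynomial $fg$ annihilates $Q_k$ and acts injectively on $Q_k^*$, while $\bar f\bar g$ does the opposite.

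\begin{prop}\label{homology}
In degrees $0<i<n$, the homology of $\wt M_k$ is the direct sum of $\Zed\pi\otimes_{\Zed C}Q_k$ in degree $2$ and $\Zed\pi\otimes_{\Zed C}Q^*_k$ in degree $n-1$. Moreover $T(J_k)=Q_k$ if $n\geq4$, and $T(J_k)=Q_k\oplus Q^*_k$ if $n=3$.
\end{prop}

\begin{proof}
Write $A=A_{u_k}$. The manifold $Y$ is aspherical and $(Y\times D^n,X_0)$ is $n$-connected, so $H_i(\wt X_0)=0$ for $0<i<n$. Let $N\subset X_0$ be the exterior of the spheres $a_i$ and $b_j$. In degrees at most $n$, the module $H_*(\wt X_0,\wt N)$ is free on the normal discs to these spheres. The map to it from $H_*(\wt X_0)$ records intersection numbers with lifts of the spheres, and so is zero, because the lifts bound discs. Hence in degrees $0<i<n$ the homology of $\wt N$ is free on the meridians $m_j$ of the $b_j$, in degree $2$, and the meridians $m_i'$ of the $a_i$, in degree $n-1$.

Up to homotopy, $M_k$ is obtained from $N$ by attaching $3$-cells along push-offs of the $a_i$, $n$-cells along push-offs of the $b_j$, and some $(n+2)$-cells. The push-off of $a_i$ bounds a parallel copy of $D_i$, which misses every $a_l$. So its class is $\sum_jA_{ij}m_j$. In the same way, using the symmetry of linking numbers, the push-off of $b_j$ has class $\pm\sum_i\bar A_{ij}m'_i$. The matrix $A$ acts injectively, since it is triangular and $\Zed\pi$ is free over $\Lambda$. The exact sequence of $(\wt M_k,\wt N)$ now gives the first claim.

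For $Q=Q_k$ or $Q_k^*$, the module $\Zed\pi\otimes_{\Zed C}Q$ is a direct sum of copies $\gamma Q$ indexed by the cosets $\gamma C$, and $t$ permutes the summands. Suppose that an element has non-zero components on some infinite orbit of $t$. Looking at the last such component, and using that $Q$ is free abelian, we see that no non-zero polynomial in $t$ annihilates the element. By Lemma \ref{central} the only finite orbit is the coset $C$ itself. This gives the second claim.
\end{proof}

\begin{lem}\label{modules}
The modules $Q_k$ have the following properties, and so do the modules $Q_k^*$.
\begin{enumerate}
\item Let $\phi$ be an automorphism of $C$ that fixes $t$ and preserves $H$. If there is a $\phi$-semilinear isomorphism $Q_k\to Q_l$, then $k=l$.
\item $Q_k$ is indecomposable.
\item If $k\geq1$ and $H_1$ is a proper free factor of $H$, possibly trivial, then $Q_k$ is not induced from a module over $\langle t\rangle\times H_1$.
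\end{enumerate}
\end{lem}

\begin{proof}
We treat both families at once, using (\ref{pres}). Since $2\neq0$ in $\Lambda/(p,q)$, the image of $u$ in the group ring $(\Lambda/(p,q))[H]$ is supported on exactly $2k+1$ elements of $H$. The rings $\Lambda/p$ and $\Lambda/q$ are integral domains and $H$ is bi-orderable. Therefore $(\Lambda/p)[H]$ and $(\Lambda/q)[H]$ have no zero-divisors, and each of their units is a unit of the coefficient ring times an element of $H$.

(1) Let the target have generators $e'_1,e'_2$ and parameter $u'$. The isomorphism preserves the kernel of $q$, so it has the form $e_1\mapsto\alpha e_1'+\delta e'_2$, $e_2\mapsto\beta e'_2$. It is bijective on this kernel and on the quotient, so $\alpha$ is a unit modulo $p$ and $\beta$ is a unit modulo $q$. Applying it to the first relation gives
$$(-\alpha u'+p\delta+\phi(u)\beta)\,e_2'=0 .$$
Thus $\phi(u)\beta=\alpha u'$ in $(\Lambda/(p,q))[H]$. Comparing the sizes of the supports gives $2k+1=2l+1$.

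(2) Call the module $Q$, and let $S$ be the kernel of $q$. Both $S$ and $Q/S$ are indecomposable, being free of rank one over rings without zero-divisors. A decomposition $Q=Q'\oplus Q''$ induces one of $S$, so we may assume $S\subset Q'$. Then $Q/S=(Q'/S)\oplus Q''$, so either $Q''=0$ or $Q'=S$. In the second case some element $e_1+\delta e_2$ is annihilated by $p$. That makes $u$ zero in $(\Lambda/(p,q))[H]$, which it is not.

(3) Put $C_1=\langle t\rangle\times H_1$, and suppose that the module is $\Zed C\otimes_{\Zed C_1}B$. There is a retraction $\rho:C\to C_1$ carrying $H$ onto $H_1$, and extending scalars along $\rho$ recovers $B$. So $B$ has the presentation (\ref{pres}) with $u$ replaced by $\rho(u)$. A proper free factor of $H$ is cyclic, so $\rho(u)=1$. Inducing back up to $C$ shows that the module is isomorphic to the one with $k=0$, contrary to (1).
\end{proof}

\begin{prop}\label{distinct}
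If $J_k$ is equivalent to $J_l$ then $k=l$.
\end{prop}

\begin{proof}
An equivalence induces an automorphism $\phi$ of $\pi$, which we may take to fix $t$, and a $\phi$-semilinear isomorphism $\pi_2M_k\to\pi_2M_l$. By Lemma \ref{central}, $\phi$ preserves $C$, and hence also $H=C\cap\pi'$. By Proposition \ref{homology}, the kernel of multiplication by $fg$ on $\pi_2M_k$ is $Q_k$. Now apply Lemma \ref{modules}(1).
\end{proof}

The proof of irreducibility ends with an appeal to the homotopy criterion for unknotting.

\begin{thm}[\cite{L2}; \cite{Sh,L3} for $n=3$]\label{unknot}
Let $X$ be the exterior of an $n$-knot with $n\geq3$. If $\pi_iX\cong\pi_iS^1$ for all $i\leq(n+1)/2$, then the knot is trivial.
\end{thm}

\begin{prop}\label{irred}
$J_k$ is irreducible for every $k\geq1$.
\end{prop}

\begin{proof}
The knot $J_k$ is non-trivial, since its group is $\pi$. Suppose that $J_k=K_1\cs K_2$, where $K_j$ has exterior $X_j$ and group $\Gamma_j$. Then $M_k$ is the union of $X_1$ and $X_2$ along a copy of $S^1\times D^n$ whose core is a meridian. So $\pi=\Gamma_1*_{\langle t\rangle}\Gamma_2$, and the Mayer--Vietoris sequence gives
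\begin{equation}\label{MV}
H_i(\wt M_k)=\bigoplus_{j=1,2}\Zed\pi\otimes_{\Zed\Gamma_j}H_i(\wt X_j)\qquad\text{for }i\geq2 .
\end{equation}

Let $\mathcal T$ be the Bass--Serre tree of this amalgam. By Lemma \ref{central}, for any $a\neq0$ the edges fixed by $t^a$ are exactly the $c\langle t\rangle$ with $c\in C$. These edges therefore make up the fixed subtree of $t^a$, and $C$ acts on this subtree with a single edge as quotient. Hence $C=C_1*_{\langle t\rangle}C_2$, where $C_j=C\cap\Gamma_j$. Writing $C_j=\langle t\rangle\times H_j$ with $H_j=H\cap\Gamma_j$, we get $H=H_1*H_2$.

The right side of (\ref{MV}) for $i=2$ is a direct sum of torsion-free abelian groups indexed by the vertices of $\mathcal T$. The vertices with finite orbit under $t$ are the $c\Gamma_j$ with $c\in C$. Arguing as at the end of the proof of Proposition \ref{homology}, we find that
\begin{equation}\label{Tsplit}
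T(J_k)=\bigoplus_{j=1,2}\Zed C\otimes_{\Zed C_j}T(K_j).
\end{equation}
Taking kernels of $fg$ expresses $Q_k$ as the sum of a module induced from $C_1$ and a module induced from $C_2$. By Lemma \ref{modules}(2) one of these is zero, say the second. By Lemma \ref{modules}(3) we then have $H_1=H$, so $x,y\in\Gamma_1$.

The figure-eight knot is fibred of genus one, so the commutator subgroup $G_x'$ is free of rank $2$ and $x$ is the commutator of a basis. The edge stabilizers of $\mathcal T$ inject into $\pi/\pi'$, so $G'_x$ acts on $\mathcal T$ with trivial edge stabilizers. Thus $G'_x\cap\Gamma_1$ is a free factor of $G_x'$, and it contains $x$. A proper free factor of $G'_x$ injects into the abelianization of $G_x'$, so cannot contain $x$. Hence $G'_x\subset\Gamma_1$, and so $G_x\subset\Gamma_1$. In the same way $G_y\subset\Gamma_1$. Therefore $\Gamma_1=\pi$ and $\Gamma_2=C_2=\langle t\rangle$.

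Now $\wt X_2$ is the infinite cyclic cover of a knot exterior, so its homology is $\Lambda$-torsion and $H_2(\wt X_2)=T(K_2)$. We have seen that $fg$ has zero kernel on this module. If $n=3$, taking kernels of $\bar f\bar g$ in (\ref{Tsplit}) and applying Lemma \ref{modules}(2) and (3) to $Q_k^*$ shows that $\bar f\bar g$ has zero kernel on it as well. By Proposition \ref{homology}, $T(J_k)$ is annihilated by $fg$ if $n\geq4$, and by $fg\bar f\bar g$ if $n=3$. In either case $H_2(\wt X_2)=0$. Also $H_i(\wt X_2)=0$ for $2<i\leq n-2$, by (\ref{MV}) and Proposition \ref{homology}. Since $\lfloor(n+1)/2\rfloor\leq\max(2,n-2)$, the Hurewicz theorem and Theorem \ref{unknot} show that $K_2$ is trivial.
\end{proof}

The leading and constant coefficients of $f$ and $g$ are units. This lets us apply the fibration theorem, in the following form.

\begin{thm}[\cite{Fa,Si}]\label{fibthm}
Let $X$ be the exterior of an $n$-knot with $n\geq4$. If the infinite cyclic cover of $X$ is finitely dominated and the Whitehead group of $\pi_1X$ is zero, then the knot is fibred.
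\end{thm}

\begin{prop}\label{fibred}
If $n\geq4$ then every $J_k$ is fibred.
\end{prop}

\begin{proof}
Write $A=A_{u_k}$. Surgery on the trivial link $\bigcup b_j$ forms the connected sum of $X_0$ with two copies of $S^2\times S^n$, and $m_j$ becomes the $j$-th factor $S^2$. Attaching two trivial $2$-handles to $X_0\times[0,1]$ has the same effect on the boundary. Following these by $3$-handles along the $a_i$ gives a cobordism $W$ from $X_0$ to $M_k$. The only relative homology of $(\wt W,\wt X_0)$ is $\coker A$. Turning the handles upside down, the only relative homology of $(\wt W,\wt M_k)$ is $\coker A^*$.

For $p=f,g,\bar f,\bar g$, the module $\Zed\pi/\Zed\pi\,p$ is free over $\Zed\pi'$ with basis $1,t,t^2$. So both cokernels are free of rank $6$ over $\Zed\pi'$. The sum of two figure-eight knots is fibred, so $\pi'$ is free of rank $4$ and the infinite cyclic cover of $X_0=(Y\times S^{n-1})\cup(F\times D^n)$ has the homotopy type of a finite complex. It follows that the chain complexes of $\wt X_0$, of $\wt W$ and of $\wt M_k$ are in turn chain homotopy equivalent over $\Zed\pi'$ to finite free complexes. As $\pi'$ is finitely presented, the infinite cyclic cover of $M_k$ is finitely dominated \cite{W1}. The Whitehead group of a classical knot group is zero \cite{Wd}, so Theorem \ref{fibthm} applies.
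\end{proof}

Propositions \ref{sums}, \ref{distinct}, \ref{irred} and \ref{fibred} together give the result.

\begin{cor}\label{main}
For every $n\geq3$, the $n$-knots $J_1,J_2,\ldots$ are irreducible and pairwise inequivalent, and they are fibred if $n\geq4$. All the sums $J_i\cs J_j$ are equivalent to one another, as are all the sums $J_i\cs L$. In particular there is an $n$-knot with infinitely many distinct factorizations into two irreducible knots, and with infinitely many distinct square roots under connected sum.
\end{cor}

\begin{prob}
Does every $n$-knot with infinite cyclic group have only finitely many factorizations?
\end{prob}

The construction above cannot give a counterexample. Modulo $4$ the elements $u_k$ are commutators of units that commute with $t$, and all such commutators are trivial when the centralizer of the meridian is abelian. It would be interesting to know whether a non-abelian centralizer is necessary for a knot to have infinitely many summands. The construction also says nothing about $2$-knots, since for $n=2$ the spheres $b_j$ are circles and Lemma \ref{moves} is no longer available.

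\end{document}
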